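\documentclass[oneside,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{iThm}{Theorem}
\renewcommand{\theiThm}{\Alph{iThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{RMK}[Thm]{Remark}
\newcommand{\bR}{\mathbb R}
\newcommand{\bfk}{\mathbf k}
\newcommand{\bfm}{\mathbf m}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\sT}{\mathscr T}
\newcommand{\PrSt}{\mathrm{Pr}^{\mathrm L}_{\mathrm{st}}}
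\newcommand{\Conv}{\mathrm{Conv}}
\newcommand{\dms}{\dot{\mathrm{SS}}}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\ms}{SS}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\aMod}{aMod}
\DeclareMathOperator{\aQ}{aQCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\spc}{sp}

\title{The APT correspondence beyond fans}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The global APT correspondence of Vaintrob and Kuwagaki--Zhang describes sheaves microsupported in a fan by almost modules over Novikov rings. We prove a symmetric monoidal correspondence for every closed cone, with no convexity or polyhedrality, over every commutative ring spectrum. Over a field this range is maximal: closed cones classify the nonzero idempotent algebras for convolution. Every other microsupport condition is shown to be mirror to a restriction on Koszul weights.

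We also extend the gluing theorem behind the correspondence to involutive families of conic sets in any cotangent bundle. For Tamarkin categories, we show that this gluing characterizes Poisson commutativity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a real vector space of dimension $n\geq1$, with dual $N$. The global APT (Almost--Persistence--Tamarkin) correspondence has three ingredients.
\begin{enumerate}
\item \textbf{Sheaves} on $M$ whose singular codirections lie in a given subset of $N$.
\item \textbf{Almost modules} over the Novikov ring $\bfk[\sigma^\vee]$ of a proper convex cone $\sigma\subset N$.
\item \textbf{A fan} $\Sigma$, which cuts the subset in (1) into convex pieces and glues the rings in (2) to a Novikov toric scheme.
\end{enumerate}
The correspondence was stated by Vaintrob \cite{Vai} and proved by Kuwagaki and Zhang \cite{KZ}. For a discrete commutative ring $\bfk$ and a finite polyhedral fan $\Sigma$, it reads
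\begin{equation}\label{eq:KZ}
\aQ_{\mathbb T^{\mathrm{Nov}}}(X_\Sigma^{\mathrm{Nov}},\partial_\Sigma)\simeq \Sh_{M\times|\Sigma|}(M)\simeq\varinjlim_{\sigma\in\Sigma}\Sh_{M\times\sigma}(M).
\end{equation}
The middle category makes sense far more generally. It is defined for a light cone, for the exterior of a round cone, and for the cone over a Cantor set, none of which is a finite union of convex cones. \textbf{The aim of this paper is to remove the fan from both equivalences in \eqref{eq:KZ}, and to find out how far they extend.}

\subsection{The correspondence for closed cones: statement}

Let $\bfk$ be a nonzero commutative ring spectrum. A \emph{closed cone} is any closed subset $Z\subset N$ that contains $0$ and is stable under $\bR_{>0}$. We write $S\subset N$ for the unit sphere and $S_Z=S\cap Z$.

\medskip\noindent\textbf{Symplectic geometry.} We take the category $\Sh_{M\times Z}(M)$ of sheaves with microsupport in $M\times Z\subset T^*M$, with the convolution $\star$. For a subgroup $B\subset M$, regarded as discrete, $\Sh^B_{M\times Z}(M)$ denotes its $B$-equivariant version.

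\medskip\noindent\textbf{Algebraic geometry.} We use all cones as charts at once. The \emph{space of rays} is the set $\fX=S\sqcup\{\eta\}$, whose nonempty open subsets are $W\cup\{\eta\}$ for $W\subset S$ open. Fix a dense subgroup $A\subset M$; the main case is $A=M$. In the constant sheaf with value $\bfk[A]=\bigoplus_{a\in A}\bfk\, t^a$, consider the $A$-graded subsheaves $\cI\subset\cO$ with stalks
\[
\cI_\xi=\bigoplus_{\langle a,\xi\rangle>0}\bfk\,t^a,\qquad \cO_\xi=\bfk\oplus\cI_\xi\quad(\xi\in S),\qquad \cI_\eta=\cO_\eta=\bfk[A].
\]
Then $\cO$ is a sheaf of rings and $\cI$ is an idempotent ideal. For discrete $\bfk$, the ring $H^0(W\cup\{\eta\},\cO)$ is the Novikov ring $\bfk[A\cap W^\vee]$.

We restrict these sheaves to the subspace $\fX_Z=S_Z\cup\{\eta\}$. An $\cO$-module $\cM$ on $\fX_Z$ is \emph{quasi-coherent} if $\cM_\xi\otimes_{\cO_\xi}\cO_\eta\to\cM_\eta$ is an equivalence for all $\xi\in S_Z$. It is \emph{almost zero} if $\cI\otimes_\cO\cM=0$. For a subgroup $B\subset A$, let $\aQ_{A/B}(\fX_Z)$ be the quotient of $A/B$-graded quasi-coherent modules by the almost zero ones.

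\begin{iThm}[Global APT for closed cones]\label{A}
For every closed cone $Z$ and every subgroup $B\subset A$, there are symmetric monoidal equivalences
\[
\Phi\colon\Sh_{M\times Z}(M)\simeq\aQ_A(\fX_Z),\qquad \Sh^B_{M\times Z}(M)\simeq\aQ_{A/B}(\fX_Z).
\]
\end{iThm}

The right-hand side is always a finite limit of categories of almost modules over explicit ring spectra. For $Z=|\Sigma|$ and $A=M$, this limit is the left-hand side of \eqref{eq:KZ}; see Corollary~\ref{cor:fans}. Hence Theorem~\ref{A} contains the correspondence for fans, and also the extension to ring spectra anticipated in \cite[Section 7]{KZ}. The proof does not use \eqref{eq:KZ}.

Next, we allow the microsupport condition to vary over $M$. Take $A=M$. A basis $\bfm=(m_1,\dots,m_n)$ of $M$ determines a simplicial cone $\sigma_\bfm$, with $\sigma_\bfm^\vee=\sum_i\bR_{\geq0}m_i$, and boxes $P(x,\bfm)=x+\sum_i(0,1]m_i$. The restriction of $\cM\in\aQ_M(\fX)$ to $\fX_{\sigma_\bfm}$ is an almost $\bfk[\sigma_\bfm^\vee]$-module (Proposition~\ref{prop:affine}). Let $\Kos(\bfm,\cM)$ be its Koszul complex for $t^{m_1},\dots,t^{m_n}$. Here and below, an almost module is represented by its tensor product with the idempotent ideal.

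\begin{iThm}[Arbitrary microsupport]\label{B}
Let $\Lambda\subset T^*M$ be any closed conic subset. Then $\Phi$ identifies $\Sh_\Lambda(M)$ with the full subcategory of those $\cM\in\aQ_M(\fX)$ such that
\begin{enumerate}
\item $\Gamma(\fX,\cM)$ vanishes in weight $-x$ whenever $(x,0)\notin\Lambda$;
\item $\Kos(\bfm,\cM)$ vanishes in weight $-x$ whenever $\overline{P(x,\bfm)}\times(\sigma_\bfm\setminus 0)$ is disjoint from $\Lambda$.
\end{enumerate}
\end{iThm}

Through a closed embedding $X\subset M$, this gives a mirror of $\Sh_\Lambda(X)$ for every manifold $X$ and every closed conic $\Lambda\subset T^*X$. The monoidal statement, on the other hand, stops at Theorem~\ref{A}.

\begin{iThm}[Maximality]\label{C}
Let $\bfk$ be a field. Then $Z\mapsto\Sh_{M\times Z}(M)$ is a bijection from closed cones to nonzero full subcategories of $\Sh(M)$ closed under limits, colimits and translations. In particular, closed cones classify the nonzero idempotent algebras in $(\Sh(M),\star)$.
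\end{iThm}

\subsection{Gluing on arbitrary manifolds}

The second equivalence in \eqref{eq:KZ} needs no linear structure. Let $X$ be a manifold and $\dot T^*X=T^*X\setminus0_X$. A \emph{complete Hamiltonian} is a smooth function $h$ on $\dot T^*X$, positively homogeneous of degree one, whose flow exists for all time. We extend $h$ by zero, and its flow by the identity, to $0_X$.

Closed conic sets $\Lambda_1,\dots,\Lambda_r$ containing $0_X$ form an \emph{involutive family} if, for each $i\geq2$, the set $\Lambda_i$ is the zero set of a complete Hamiltonian whose flow preserves $\Lambda_1,\dots,\Lambda_{i-1}$. A \emph{weakly involutive family} is the termwise intersection of a decreasing sequence of involutive families. We write $\Lambda_J=\bigcap_{i\in J}\Lambda_i$, and likewise for other sets. For compact $K\subset T^*X$, let $\sT_K$ be the Tamarkin category of objects microsupported in $K$, recalled in Section~\ref{sec:converse}.

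\begin{iThm}[Involutive gluing]\label{D}
\leavevmode
\begin{enumerate}
\item For every weakly involutive family, the inclusions induce an equivalence in $\PrSt$
\[
\varinjlim_{\varnothing\neq J\subset\{1,\dots,r\}}\Sh_{\Lambda_J}(X)\simeq\Sh_{\Lambda_1\cup\dots\cup\Lambda_r}(X).
\]
The right-hand side is also the limit of the $\Sh_{\Lambda_J}(X)$ along the left adjoints of the inclusions.
\item Functions $f_1,\dots,f_r\in C_c^\infty(T^*X)$ Poisson commute if and only if, for all compact sets $E_i\subset\bR\setminus\{0\}$ and $K_i=f_i^{-1}(E_i)$, the functor $\varinjlim_{J\neq\varnothing}\sT_{K_J}\to\sT_{K_1\cup\dots\cup K_r}$ is an equivalence.
\end{enumerate}
\end{iThm}

Every finite family of sets $M\times Z_i$ is involutive. In \cite[Section 6.3]{KZ}, non-polyhedral cones are glued only when they are convex, meet pairwise at the origin and are separated by a fan. The case of general intersections is left open there, and Theorem~\ref{D}(1) settles it.

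\subsection{Related works and discussion}

Our functor $\Phi$ is a version of the Radon transform. Gao \cite[Theorem 3.3]{Gao} showed that the Radon transform is an equivalence between bounded derived categories localized away from constant sheaves. The point $\eta$ restores the constant sheaves, and the ring $\cO$ accounts for convolution. From Tamarkin's Fourier transform \cite[Theorems 3.5, 3.6]{Tam}, Zhang \cite{ZhK} obtains $\Sh_{M\times Z}(M)\otimes\sT\simeq\Sh(Z;\sT)$ for every closed cone, where $\sT$ is the Tamarkin category of a point. Theorem~\ref{A} describes the category before this base change. Proposition~\ref{prop:half} is a form of Tamarkin's microsupport theorem, and we include a proof for completeness.

Over the sphere spectrum, Scholze \cite{Sch} treats the case $n=1$, and Bai--Hu \cite{BH} treat the coherent-constructible correspondence. Matching convex sets with line bundles goes back to Fang--Liu--Treumann--Zaslow \cite{FLTZ}. Obtaining the monoidal structure from a poset of convex sets follows an idea of \cite{BH}. For constructible sheaves, a predecessor of Theorem~\ref{B} is Treumann's toric description of microlocal stalks \cite{Tre}. Theorem~\ref{C} is a convolution analogue of Aoki's classification of smashing localizations of sheaves \cite{Aoki}.

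The role of Poisson commutativity in Mayer--Vietoris theorems was discovered by Varolgunes \cite{Var}. Abouzaid--Groman--Varolgunes \cite{AGV} prove descent for the morphism complexes of Fukaya categories with supports, whose set of objects is fixed. We adapt their notion of weak involutivity. Li--Zhang \cite{LZ} obtain a Mayer--Vietoris sequence for Chiu--Tamarkin complexes of toric domains. Theorem~\ref{D} is a statement about sheaves which glues objects as well as morphisms, and it has a converse. The construction of cut-off functors by integrating a flow is due to Tamarkin and Chiu \cite{Chiu}; see also \cite{Kuo,ZhC}.

For general $Z$, our mirror is a graded ringed space and we do not claim that it comes from a scheme. We do not address the log Calabi--Yau conjecture of \cite{KZ}.

\subsection*{Structure of the paper}
Sections~\ref{sec:sheaves} and~\ref{sec:almost} prepare the two sides. Section~\ref{sec:APT} proves Theorems~\ref{A} and~\ref{B}, and Section~\ref{sec:class} proves Theorem~\ref{C}. Section~\ref{sec:cutoff} proves Theorem~\ref{D} and returns to fans.

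\subsection*{Convention}
Categories are $\infty$-categories, operations are derived, and sheaves take values in $\Mod(\bfk)$. We write $\PrSt$ for presentable stable categories with left adjoint functors. We fix a Euclidean norm and an orientation on $M$, and let $D_r$ be the open ball of radius $r$. A closed convex cone is \emph{proper} if it contains no line. For locally closed $C$, we write $1_C$ for the constant sheaf on $C$ extended by zero, and $\Gamma_c(C,F)=\Gamma_c(F\otimes1_C)$.

\section{Sheaves and microsupport}\label{sec:sheaves}

We collect the microlocal results that we use. They hold with our coefficients because the non-characteristic deformation lemma does \cite{RS}; see \cite{Kuo,ZhC}.

For closed conic $\Lambda\subset T^*X$, the subcategory $\Sh_\Lambda(X)$ is closed under limits and colimits. The left and right adjoints of its inclusion give endofunctors $L_\Lambda\dashv R_\Lambda$ of $\Sh(X)$. Put $\dms(F)=\ms(F)\setminus0_X$.

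Let $\Omega\subset\dot T^*X$ be open and conic. An \emph{$\Omega$-lens} is a relatively compact set $C=\{g_1<0\}\setminus\{g_0<0\}$, where $(g_s)_{s\in[0,1]}$ is a smooth family of functions near $\overline C$ such that $dg_s\in\Omega$, the sets $\{g_s<0\}$ increase with $s$, and the hypersurfaces $\{g_s=0\}$ coincide outside $\overline C$.

\begin{Lemma}[{\cite[Lemma 3.3]{GV}}]\label{lem:lens}
We have $\ms(F)\cap\Omega=\varnothing$ if and only if $\Gamma_c(C,F)=0$ for every $(-\Omega)$-lens $C$.
\end{Lemma}

An $\Omega$-lens $C$ satisfies $\dms(1_C)\subset\Omega$, by the triangle inequality. It also satisfies $\Gamma_c(X,1_C)=0$, by the lemma applied to the constant sheaf. We need three estimates.
\begin{enumerate}
\item[(E1)] If $q\colon X\times\bR\to\bR$ is proper on the support of $G$ and $(s,\varsigma)\in\ms(q_!G)$, then $(x,0;s,\varsigma)\in\ms(G)$ for some $x$ \cite[Proposition 5.4.4]{KS}.
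\item[(E2)] If $(x,\xi)\in\ms(F\otimes G)$, then in local coordinates there are $(x_j,\xi_j)\in\ms(F)$ and $(y_j,\zeta_j)\in\ms(G)$ with $x_j,y_j\to x$ and $\xi_j+\zeta_j\to\xi$. If $\dms(F)\cap-\dms(G)=\varnothing$, then $\ms(F\otimes G)\subset\ms(F)+\ms(G)$ \cite[Corollary 6.4.5, Proposition 5.4.14]{KS}.
\item[(E3)] Let $p\colon X\times\bR\to X$. If $z\in\ms(p_!G)\cup\ms(p_*G)$, then there are $(z_j;s_j,\varsigma_j)\in\ms(G)$ with $z_j\to z$ and $\varsigma_j\to0$ \cite[Corollary 3.4]{Tam}, \cite[Theorem 1.16]{GS}.
\end{enumerate}

\begin{Thm}[{\cite[Theorem 3.7, Proposition 3.12]{GKS}}]\label{thm:GKS}
Let $h$ be a complete Hamiltonian with flow $\varphi_s$. Restriction to $s=0$ is an equivalence from the category of sheaves on $X\times\bR$ microsupported in $\{(z;s,-h(z))\}$ to $\Sh(X)$. Its inverse $F\mapsto\widetilde F$ satisfies
\[
\dms(\widetilde F)\subset\{(\varphi_s(z);s,-h(z)):z\in\dms(F),\ s\in\bR\},\qquad \dms(\widetilde F|_s)=\varphi_s(\dms(F)).
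\]
\end{Thm}

\section{Almost modules on the space of rays}\label{sec:almost}

Let $I$ be an idempotent ideal of a commutative ring $O$, possibly graded or a sheaf. A module $E$ is \emph{firm} if $I\otimes_OE\to E$ is an equivalence. The functor $I\otimes_O-$ identifies the category $\aMod(O,I)$ of almost modules with the category of firm modules. The latter is closed under colimits and tensor products, and has unit $I$. \emph{We always use this model.} If $O\to O'$ is a ring map such that $I\to I\otimes_OO'$ is an equivalence, then $O'$ is the unit of $\aMod(O,I)$. So $O$ and $O'$ have the same symmetric monoidal category of firm modules.

The following observation supplies most of the higher coherences that we need.

\begin{RMK}\label{rmk:rigid}
The objects $0\to\bfk$ and $\mathrm{id}_\bfk$ span a full subcategory of $\Mod(\bfk)_{/\bfk}$ equivalent to the poset $\{0<1\}$. Indeed, the first is initial, the second is terminal, and $\mathrm{id}_\bfk$ is not null. This subcategory is closed under tensor products. Hence functors into it, and lax symmetric monoidal functors into it, are determined by their values on objects.
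\end{RMK}

\begin{Lemma}\label{lem:space}
Equivalences of sheaves on $\fX_Z$ are detected on stalks, and $\Gamma(\fX_Z,-)$ preserves colimits. For a closed cone $Y\subset Z$, we have
\[
\Gamma(\fX_Z,1_{\fX_Z\setminus S_Y})\simeq\fib\bigl(\bfk\to\Gamma(S_Y,\bfk)\bigr).
\]
This is $\bfk$ if $Y=0$, and it vanishes if $Y$ is nonzero, proper and convex.
\end{Lemma}

\begin{proof}
The point $\eta$ is open. Its complement $S_Z$ is a compact metric space of finite dimension, so on $S_Z$ stalks are conservative and global sections preserve colimits. Let $j$ be the inclusion of $\eta$. Every nonempty open set contains $\eta$, so $j_*V$ is the constant sheaf with stalk $V$, and its global sections are $V$. For any sheaf $G$, the fiber of $G\to j_*G_\eta$ is supported on $S_Z$, and it depends on $G$ in a colimit-preserving way. This gives the first two assertions. For $G=1_{\fX_Z\setminus S_Y}$ the fiber is $1_{S_Y}[-1]$, which gives the formula. If $Y$ is nonzero, proper and convex, then $S_Y$ is homeomorphic to a nonempty compact convex set.
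\end{proof}

\subsection{Twisting sheaves}

We regard elements of $M$ as functions on $S$. Let $\mathsf P$ consist of the lower semicontinuous functions $f\colon S\to(-\infty,\infty]$, with pointwise order and addition, together with a new neutral element $e$. We declare $f\leq e$ if $f\leq0$, and $e\leq f$ if $f>0$ everywhere. For $a\in A$, define open subsets of $\fX$ by
\[
W(f,a)=\{f+a>0\}\cup\{\eta\},\qquad W(e,a)=W(0,a)\ \ (a\neq0),\qquad W(e,0)=\fX.
\]
They increase with the first variable, and $W(p,a)\cap W(p',a')\subset W(p+p',a+a')$ for $p,p'\in\mathsf P$. So $(p,a)\mapsto1_{W(p,a)}$ is a lax symmetric monoidal functor on $\mathsf P\times A$. By the universal property of Day convolution, it is a lax symmetric monoidal functor from $\mathsf P$ to $A$-graded sheaves.

The image of $e$ is the commutative algebra $\cO$. The functor therefore lifts to a lax symmetric monoidal functor to graded $\cO$-modules, which we denote by $f\mapsto\cI(f)$. We have $\cI(0)=\cI$, and $\cK:=\cI(\infty)$ is the constant sheaf $\bfk[A]$. With the grading shift $\cM\langle a\rangle_b=\cM_{a+b}$, we have $\cI(a)=\cI\langle a\rangle$ for $a\in A$. Tensor products of modules are over $\cO$, and $\cM(f)$ means $\cM\otimes\cI(f)$.

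\begin{Lemma}\label{lem:twist}
The map $\cI(f)\otimes\cI(g)\to\cI(f+g)$ is an equivalence. If $f_j\nearrow f$ pointwise, then $\varinjlim\cI(f_j)\simeq\cI(f)$. Each $\cI(f)$ is firm and quasi-coherent. It is invertible in $\aQ_A(\fX)$ if $f$ is finite and continuous.
\end{Lemma}

\begin{proof}
We check on stalks, and at $\eta$ there is nothing to prove. For $\xi\in S$, the density of $A$ gives $a_j\in A$ such that $\langle a_j,\xi\rangle$ decreases strictly to $-f(\xi)$. Then $\cI(f)_\xi=\varinjlim t^{a_j}\cO_\xi$ is a colimit of free modules of rank one, and its base change to $\bfk[A]$ is $\bfk[A]$. Choose $b_j$ in the same way for $g$. The tensor product of the stalks is $\varinjlim t^{a_j+b_j}\cO_\xi=\cI(f+g)_\xi$. The colimit formula holds because $W(f,a)=\bigcup_jW(f_j,a)$.
\end{proof}

\begin{Lemma}\label{lem:cont}
For a firm graded module $\cM$ on $\fX$, restriction along $\cO\to\cI(\varepsilon)$ gives an equivalence
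\[
\varinjlim_{\varepsilon\searrow0}\Hom(\cI(\varepsilon),\cM)\simeq\Hom(\cO,\cM)=\Gamma(\fX,\cM_0).
\]
\end{Lemma}

\begin{proof}
We may suspend $\cM$, so it suffices to treat $\pi_0$. The module $\cO$ is compact by Lemma~\ref{lem:space}, and $\cM=\varinjlim_{\delta\searrow0}\cM(-\delta)$ by Lemma~\ref{lem:twist}. Thus a map $\cO\to\cM$ lifts to some $\cM(-\delta)$. Tensoring the lift with $\cI(\delta)$ gives an extension $\cI(\delta)\to\cM$. This proves surjectivity.

Suppose that $u\colon\cI(\varepsilon)\to\cM$ vanishes on $\cO$. For $0<\delta<\varepsilon$, the composites
\[
u_\delta\colon\cO\to\cI(\varepsilon-\delta)\xrightarrow{u(-\delta)}\cM(-\delta)
\]
are compatible lifts of $u|_\cO$. By compactness, $u_\delta=0$ for small $\delta$. Tensoring with $\cI(\delta)$ gives $u|_{\cI(\delta)}=0$.
\end{proof}

\begin{Lemma}\label{lem:push}
Let $i\colon\fX_Z\to\fX$ be the inclusion. The symmetric monoidal functor $i^*\colon\aQ_A(\fX)\to\aQ_A(\fX_Z)$ has the fully faithful right adjoint $i_*$. The image of $i_*$ consists of those $\cM$ for which $\cM_\xi\to\cM_\eta$ is an equivalence for all $\xi\in S\setminus Z$. It is a tensor ideal.
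\end{Lemma}

\begin{proof}
The sheaf $i_*\cM$ restricts to $\cM$. Its stalk at $\xi\in S\setminus Z$ is $\cM_\eta$, since small neighborhoods of $\xi$ meet $\fX_Z$ only in $\eta$. Hence $i_*$ preserves firmness and quasi-coherence, is fully faithful, and has the stated image. For quasi-coherent $\cM$, the condition at $\xi$ says that $\cM_\xi$ is a module over the localization $\bfk[A]$ of $\cO_\xi$. This condition defines an ideal.
\end{proof}

\section{Global APT}\label{sec:APT}

\subsection{Construction of the functor}

Let $\Conv$ be the poset of nonempty bounded convex open subsets of $M$. Minkowski sum makes it a non-unital symmetric monoidal category. For $U\in\Conv$, let $s_U(\xi)=\sup_{x\in U}\langle x,\xi\rangle$ be the support function, and let $\omega_U=1_U[n]$. Similarly, put $\omega_M=1_M[n]$.

\begin{Prop}\label{prop:functor}
There is a $\bfk$-linear, colimit-preserving, symmetric monoidal functor $\Phi\colon\Sh(M)\to\aQ_A(\fX)$ with $\Phi(\omega_U)\simeq\cI(s_U)$, naturally in $U$. The map $\Phi(F)_\xi\to\Phi(F)_\eta$ is, in weight $a$, the natural map
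\begin{equation}\label{eq:stalk}
\Gamma_c(\{x:\langle x+a,\xi\rangle>0\},F)\longrightarrow\Gamma_c(M,F).
\end{equation}
\end{Prop}

\begin{proof}
The functor $\Gamma_c\colon(\Sh(M),\star)\to\Mod(\bfk)$ is symmetric monoidal. So the slice $\Sh(M)_{/\omega_M}$, whose objects are sheaves $F$ with a map $\Gamma_c(M,F)\to\bfk$, is symmetric monoidal. Consider the fiber sequence
\[
\Hom(\omega_U,\omega_V)\to\Hom(\omega_U,\omega_M)=\bfk\to\Gamma(U\setminus V,\bfk).
\]
It shows that the space of maps $\omega_U\to\omega_V$ in the slice is contractible if $U\subset V$, and empty otherwise. The sum $U\times V\to U+V$ is a submersion with nonempty convex fibers, so its trace is an equivalence $\omega_U\star\omega_V\simeq\omega_{U+V}$ in the slice. Thus $U\mapsto\omega_U$ is a non-unital symmetric monoidal functor. So is $U\mapsto\cI(s_U)$, by Lemma~\ref{lem:twist}. Extending both by $\bfk$-linear colimits gives non-unital symmetric monoidal functors
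\[
\Sh(M)\xleftarrow{\ \alpha\ }\Fun(\Conv^{\mathrm{op}},\Mod(\bfk))\xrightarrow{\ \beta\ }\aQ_A(\fX).
\]
The right adjoint of $\alpha$ is fully faithful, since $\Conv\cup\{\varnothing\}$ is a basis closed under intersections. So $\alpha$ is the quotient by the tensor ideal $\ker\alpha$.

Let $H$ be the half-space in \eqref{eq:stalk}. The map $\Gamma_c(H,\omega_U)\to\Gamma_c(M,\omega_U)=\bfk$ is an equivalence if $U\cap H\neq\varnothing$, that is, if $s_U(\xi)+\langle a,\xi\rangle>0$. Otherwise its source is zero. The same holds for $\cI(s_U)_{\xi,a}\to\cI(s_U)_{\eta,a}=\bfk$. By Remark~\ref{rmk:rigid}, the two maps agree naturally in $U$. Passing to colimits, the stalks of $\beta(P)$ are given by \eqref{eq:stalk} with $F=\alpha(P)$. In particular $\beta$ kills $\ker\alpha$, and $\beta=\Phi\alpha$ for a non-unital symmetric monoidal functor $\Phi$.

Finally, $\Phi(1_{\{0\}})\otimes\cI(1)\simeq\Phi(\omega_{D_1})=\cI(1)$, so $\Phi(1_{\{0\}})\simeq\cI$. A non-unital symmetric monoidal functor that sends the unit to a unit is canonically unital \cite[Section 5.4.4]{HA}.
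\end{proof}

\subsection{The complete case}

\begin{Thm}\label{thm:complete}
The functor $\Phi\colon\Sh(M)\to\aQ_A(\fX)$ is an equivalence. Its inverse $\Psi$ has stalks
\begin{equation}\label{eq:inverse}
\Psi(\cM)_x\simeq\Gamma\bigl(\fX,\cM(-x)_0\bigr)[n],\qquad x\in M.
\end{equation}
\end{Thm}

\begin{proof}
Let $\Psi$ be the right adjoint of $\Phi$. Then
\[
\Psi(\cM)_x=\varinjlim_\varepsilon\Hom(\omega_{x+D_\varepsilon},\Psi\cM)[n]=\varinjlim_\varepsilon\Hom(\cI(\varepsilon),\cM(-x))[n].
\]
So \eqref{eq:inverse} follows from Lemma~\ref{lem:cont}, and $\Psi$ preserves colimits by Lemma~\ref{lem:space}.

\emph{Full faithfulness.} It now suffices to check that the unit $\omega_U\to\Psi(\cI(s_U))$ is an equivalence on stalks. We have $\cI(s_U-x)_0=1_{\fX\setminus S_Y}$, where $Y=\{\xi\in N:s_U(\xi)\leq\langle x,\xi\rangle\}$. This closed cone is convex. It is proper because $s_U(\xi)+s_U(-\xi)>0$ for $\xi\neq0$.

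If $x\notin U$, then $Y\neq0$ by separation, and both stalks vanish by Lemma~\ref{lem:space}. If $x\in U$, then $Y=0$ and both stalks are $\bfk[n]$. The unit sends the inclusion $\omega_{x+D_\varepsilon}\to\omega_U$ to the canonical map $\cO\to\cI(s_U-x)$, which is the section $1$. So it is an equivalence.

\emph{Essential surjectivity.} The image $\cE$ of $\Phi$ is closed under colimits, desuspensions and tensor products. We first show that it contains every $\cI(f)$.

The stalk of $\omega_{D_r}\star1_{\overline D_r}$ at $x$ is $\Gamma_c(D_r\cap(x+\overline D_r),\bfk)[n]$. This is $\bfk$ for $x=0$. It vanishes for $x\neq0$, because $\overline D_r\cap(x+\overline D_r)$ and $\partial D_r\cap(x+\overline D_r)$ are then both contractible or both empty. So $\Phi(1_{\overline D_r})\simeq\cI(-r)$. If $f$ is smooth, then for large $r$ the homogeneous extension of $f+r$ is convex and positive off the origin. It is therefore some $s_U$, and $\cI(f)\in\cE$. Any lower semicontinuous $f$ is an increasing limit of smooth functions, so again $\cI(f)\in\cE$.

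Let $W\subset S$ be open and $a\in A$. Let $f$ be $\infty$ on $W$ and $a$ on $S\setminus W$. Comparing stalks gives
\[
1_{W\cup\{\eta\}}\otimes_\bfk\bigl(\cK/\cI(a)\bigr)\simeq\cI(f)/\cI(a)\in\cE.
\]
The modules $1_{W\cup\{\eta\}}\otimes_\bfk\cO\langle a\rangle$ generate all graded $\cO$-modules under colimits and desuspensions. Hence $\cM\otimes(\cK/\cI)\in\cE$ for every module $\cM$. If $\cM$ is quasi-coherent, then $\cM\otimes\cK\simeq j_*\cM_\eta\simeq\cM_{\eta,0}\otimes_\bfk\cK$ also lies in $\cE$. If it is firm as well, the fiber sequence $\cM\to\cM\otimes\cK\to\cM\otimes(\cK/\cI)$ shows that $\cM\in\cE$.
\end{proof}

\subsection{Closed cones}

\begin{Prop}\label{prop:half}
For a closed cone $Z$ and $F\in\Sh(M)$, the following are equivalent:
\begin{enumerate}
\item $\ms(F)\subset M\times Z$;
\item $\Gamma_c(\{\xi\leq c\},F)=0$ for all $\xi\in S\setminus Z$ and $c\in\bR$;
\item $\Phi(F)_\xi\to\Phi(F)_\eta$ is an equivalence for all $\xi\in S\setminus Z$.
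\end{enumerate}
\end{Prop}

\begin{proof}
By \eqref{eq:stalk}, (3) is (2) for a dense set of $c$. Since $\Gamma_c(\{\xi>c\},F)=\varinjlim_{c'\searrow c}\Gamma_c(\{\xi>c'\},F)$, the two are equivalent. Put $\Omega=M\times(N\setminus Z)$.

Assume (1), and let $\xi\in S\setminus Z$. Take linear coordinates $(y',y)$ with $y=\xi$. Let $\psi(y')\geq0$ be a compactly supported smooth function, radially non-increasing, with $\psi(0)>0$ and small gradient. The sets $C_j=\{c-j\psi(y'/j)<y\leq c\}$ are $(-\Omega)$-lenses, with $g_s=c-y-sj\psi(y'/j)$. They form an increasing open cover of $\{\xi\leq c\}$. So Lemma~\ref{lem:lens} gives (2).

Assume (3). Let $C$ be a $(-\Omega)$-lens and put $G=1_{-C}$. Then $\dms(G)\subset\Omega$. As $G$ has compact support, $\ms(G)\subset M\times Z'$ for a closed cone $Z'$ with $Z'\cap Z=0$. Moreover $\Phi(G)_\eta=0$, because $\Gamma_c(M,G)=0$. By the implication already proved, $\Phi(G)$ vanishes on $\fX_Z$. At $\xi\in S\setminus Z$, the stalk $\Phi(F)_\xi$ is a $\bfk[A]$-module, while $\bfk[A]\otimes\Phi(G)_\xi\simeq\Phi(G)_\eta=0$. So all stalks of $\Phi(F)\otimes\Phi(G)$ vanish, and $F\star G=0$. The stalk of $F\star G$ at $0$ is $\Gamma_c(C,F)$, and Lemma~\ref{lem:lens} gives (1).
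\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Theorem~\ref{thm:complete}, Proposition~\ref{prop:half} and Lemma~\ref{lem:push}, $\Phi$ identifies $\Sh_{M\times Z}(M)$ with the tensor ideal $i_*\aQ_A(\fX_Z)$. So $i^*\Phi$ restricts to the first equivalence. It is symmetric monoidal, and $L_{M\times Z}$ corresponds to $i^*$.

Now $B$-equivariant sheaves are modules over $\bigoplus_{b\in B}1_{\{b\}}$, and $A/B$-graded firm modules are $A$-graded firm modules over $\bigoplus_{b\in B}\cI\langle b\rangle$. For the second equivalence, it therefore suffices to show that $\Phi$ matches the symmetric monoidal functors $a\mapsto1_{\{a\}}$ and $a\mapsto\cI\langle a\rangle$ on $A$.

They match on objects, since $1_{\{a\}}\star\omega_{D_1}=\omega_{a+D_1}$. By the case $Z=0$, $\Phi$ matches the idempotent algebras $\omega_M$ and $\cK$. The two functors lift monoidally to the slices over these algebras, by the trace and by multiplication with $t^{-a}$ respectively. After applying $\Psi$ to the second, both lifts land in the full subcategory of $\Sh(M)_{/\omega_M}$ formed by the $1_{\{a\}}$ equipped with an equivalence $\Gamma_c(M,1_{\{a\}})\to\bfk$. This subcategory is equivalent to the set $A$, so the lifts agree.
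\end{proof}

\subsection{Almost modules and sheaves: the affine case}

Put $O_Z=\bigoplus_a\Gamma(\fX_Z,\cO_a)$ and $I_Z=\bigoplus_a\Gamma(\fX_Z,\cI_a)$. By Lemma~\ref{lem:space},
\begin{equation}\label{eq:ring}
(I_Z)_a=\fib\bigl(\bfk\to\Gamma(S_Z\cap\{a\leq0\},\bfk)\bigr),\qquad (O_Z)_a=(I_Z)_a\ \ (a\neq0),\qquad (O_Z)_0=\bfk.
\end{equation}
For example, let $Z$ be the boundary of a round cone $\sigma\subset\bR^3$. Then $(O_Z)_a$ is $\bfk$ on $\{0\}\cup\Int\sigma^\vee$, is $\bfk[-2]$ on $-\sigma^\vee\setminus\{0\}$, and is zero elsewhere.

\begin{Prop}\label{prop:affine}
Suppose that $Z$ is contained in a proper closed convex cone $\sigma$. Then $I_Z$ is idempotent, and global sections give a symmetric monoidal equivalence $\aQ_A(\fX_Z)\simeq\aMod_A(O_Z,I_Z)$ with $A$-graded almost modules. For $Z=\sigma$, the target is
\[
\aMod_A\bigl(\bfk[A\cap\sigma^\vee],\ \bfk[A\cap\Int\sigma^\vee]\bigr).
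\]
Restriction to a smaller cone corresponds to base change.
\end{Prop}

\begin{proof}
For $x\in M$, choose $b_j\in A$ with $b_j\to-x$ and $b_{j+1}-b_j\in\Int\sigma^\vee$. On $\fX_Z$ we have $\cI(b_j)\subset\cO\langle b_j\rangle\subset\cI(b_{j+1})$, and so
\begin{equation}\label{eq:free}
\cI(-x)\simeq\varinjlim_j\cO\langle b_j\rangle .
\end{equation}
The graded global sections functor $\Gamma$ preserves colimits. Hence its symmetric monoidal left adjoint $\pi^*=\cO\otimes_{O_Z}-$ is fully faithful and satisfies the projection formula, as one checks on free modules. By \eqref{eq:free} with $x=0$, the module $\cI$ is in the image of $\pi^*$, so $\cI\simeq\pi^*I_Z$. Thus $I_Z$ is idempotent, and both $\pi^*$ and $\Gamma$ preserve firmness. The image of $\pi^*$ consists of quasi-coherent modules.

It remains to see that $\Gamma$ is conservative on $\aQ_A(\fX_Z)$. If $\Gamma(\cM)=0$, then $\Gamma(\fX_Z,\cM(-x)_0)=0$ for all $x\in M$, by \eqref{eq:free}. We have $(i_*\cM)(-x)\simeq i_*(\cM(-x))$, since the image of $i_*$ is an ideal. So $\Psi(i_*\cM)=0$ by \eqref{eq:inverse}, and $\cM=0$.

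For $Z=\sigma$, formula \eqref{eq:ring} and Remark~\ref{rmk:rigid} give $I_\sigma=\bfk[A\cap\Int\sigma^\vee]$ and $O_\sigma=\bfk[\{0\}\cup(A\cap\Int\sigma^\vee)]$. Put $O'=\bfk[A\cap\sigma^\vee]$. With $b_j$ chosen for $x=0$, we get $I_\sigma\otimes_{O_\sigma}O'=\varinjlim t^{-b_j}O'=I_\sigma$. So $O_\sigma$ and $O'$ have the same firm modules. The last assertion holds because $\pi^*$ and the map $O_\sigma\to O'$ are natural in the cone.
\end{proof}

\subsection{Arbitrary microsupport conditions}

\begin{proof}[Proof of Theorem~\ref{B}]
Let $\cM=\Phi(F)$. By \eqref{eq:inverse}, condition (1) says that $\ms(F)\cap0_M\subset\Lambda$. Put $\Omega=\dot T^*M\setminus\Lambda$. We show that (2) is equivalent to $\ms(F)\cap\Omega=\varnothing$.

Let $\sigma=\sigma_\bfm$. We claim that
\begin{equation}\label{eq:chart}
\Gamma(\fX_\sigma,\Phi(F)_{-x})\simeq\Gamma_c(x+\Int\sigma^\vee,F),
\end{equation}
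where $t^m$, for $m\in\sigma^\vee$, acts on the right by inclusions of open sets. For $F=\omega_U$, the left side is $\bfk$ if $s_U>x$ on $S_\sigma$, and zero otherwise, by Lemma~\ref{lem:space}. The right side is $\bfk$ if $U$ meets $x+\Int\sigma^\vee$, and zero otherwise. These two conditions are equivalent by separation. By Remark~\ref{rmk:rigid}, the two firm modules agree naturally in $U$. Both sides preserve colimits in $F$, so the claim follows.

By \eqref{eq:chart}, $\Kos(\bfm,\cM)_{-x}$ is the total cofiber of the cube $J\mapsto\Gamma_c(x+\sum_{i\in J}m_i+\Int\sigma^\vee,F)$. Therefore
\[
\Kos(\bfm,\cM)_{-x}\simeq\Gamma_c(P(x,\bfm),F).
\]

Suppose that $\ms(F)\cap\Omega=\varnothing$, and let $P=P(x,\bfm)$ satisfy $\overline P\times(\sigma\setminus0)\subset\Omega$. We have $\ms(1_P)\subset\overline P\times(-\sigma)$. By (E2), $\ms(F\otimes1_P)\subset\ms(F)+\ms(1_P)$, and this set is disjoint from $M\times\Int\sigma$. Proposition~\ref{prop:half}(2), with $\xi\in\Int\sigma$ and $c$ large, gives $\Gamma_c(P,F)=0$.

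Conversely, assume (2) and let $(x_0,\xi_0)\in\Omega$. Choose a box $P$, with cone $\sigma$, such that $x_0\in\Int P$, $\xi_0\in\Int\sigma$ and $\overline P\times(\sigma\setminus0)\subset\Omega$. Each set $P\cap(x+\Int\sigma^\vee)$ is empty or is a box in $P$ with the same cone. By (2), \eqref{eq:chart} and Proposition~\ref{prop:affine}, $\Phi(F\otimes1_P)$ vanishes on $\fX_\sigma$. By Proposition~\ref{prop:half}, $\ms(F\otimes1_P)$ is disjoint from $M\times\Int\sigma$. Since $F\otimes1_P\simeq F$ near $x_0$, we get $(x_0,\xi_0)\notin\ms(F)$.
\end{proof}

\section{Translation-invariant subcategories}\label{sec:class}

In this section $\bfk$ is a field and $A=M$. For $F\in\Sh(M)$ and $\xi\in S$, put $T_\xi(F)=\fib(\Phi(F)_\xi\to\Phi(F)_\eta)$. Put also $T_\eta(F)=\Gamma_c(M,F)$, and define
\[
\spc(F)=\{z\in\fX:T_z(F)\neq0\}.
\]
This set is empty only for $F=0$. By Proposition~\ref{prop:half}, it lies in $\fX_Z$ if and only if $F\in\Sh_{M\times Z}(M)$.

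\begin{Prop}\label{prop:product}
We have $\spc(F\star G)=\spc(F)\cap\spc(G)$.
\end{Prop}

\begin{proof}
At $\eta$ this is the K\"unneth formula. Fix $\xi\in S$, and put $V=\bfk[\{\xi\geq0\}]$ and $\mathfrak m=\bfk[\{\xi>0\}]$. As in Proposition~\ref{prop:affine}, firm $\cO_\xi$-modules are the same as firm $V$-modules. We have $T_\xi(F)=\Phi(F)_\xi\otimes_V\fib(V\to\bfk[M])$, and the last factor is idempotent. Hence $T_\xi(F\star G)\simeq T_\xi(F)\otimes_VT_\xi(G)$. We must show that this is nonzero when both factors are.

Choose nonzero cohomology modules $E$ and $E'$ of the two factors. Finitely generated homogeneous ideals of $V$ are free, so graded $V$-modules have flat dimension at most one. Thus $\mathrm{Tor}_1^V$ is left exact in each variable, and the K\"unneth spectral sequence degenerates. It suffices to show that $\mathrm{Tor}_1^V(E,E')\neq0$.

The module $E$ is torsion, and $\mathfrak mE=E$ by firmness. So $E$ contains a homogeneous element not killed by $\mathfrak m$. This element generates a shift of $V/J$, where $v(J):=\inf\{\langle a,\xi\rangle:t^a\in J\}$ lies in $(0,\infty)$. Choose $J'$ for $E'$ in the same way. Then $\mathrm{Tor}^V_1(V/J,V/J')=(J\cap J')/JJ'$ embeds, up to shift, in $\mathrm{Tor}_1^V(E,E')$. It is nonzero because
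\[
v(J\cap J')=\max(v(J),v(J'))<v(J)+v(J')=v(JJ').\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let $\cC\neq0$ be closed under limits, colimits and translations. A full subcategory of a presentable category that is closed under limits and filtered colimits is reflective \cite{RaS}. Let $L$ be the reflection onto $\cC$, viewed as an endofunctor. It preserves colimits. It is $\bfk$-linear, since its kernel is stable under tensoring with $\bfk$-modules.

By Verdier duality \cite[Theorem 5.5.5.1]{HA}, every $\bfk$-linear colimit-preserving functor $\Sh(M)\to\Mod(\bfk)$ has the form $\Gamma_c(M,Q\otimes-)$. So for each $y\in M$ there is a sheaf $Q_y$ with $\fib(F\to LF)_y\simeq(Q_y\star F)_0$ for all $F$. Thus $F\in\cC$ if and only if $(Q_y\star F)_0=0$ for all $y$. By translation invariance, this holds if and only if $Q_y\star F=0$ for all $y$. Proposition~\ref{prop:product} now gives
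\[
\cC=\{F:\spc(F)\subset Y\},\qquad Y=\fX\setminus\bigcup_y\spc(Q_y).
\]
We show that $\eta\in Y$ and that $Y\cap S$ is closed. This means that $Y=\fX_Z$ for a closed cone $Z$.

The sheaf $1_{\{\xi\geq c\}}$ is microsupported in $M\times\bR_{\geq0}\xi$ and has $\Gamma_c=0$, so $\spc(1_{\{\xi\geq c\}})=\{\xi\}$. The set $Y$ is nonempty. If it contains some $\xi\in S$, then $1_M=\varprojlim_{c\to-\infty}1_{\{\xi\geq c\}}$ lies in $\cC$. So $\eta\in Y$ in all cases.

Let $\xi_j\in Y\cap S$ converge to $\xi$, and consider
\[
G=\varinjlim_l\prod_{j\geq l}1_{\{\xi_j\geq0\}}\in\cC.
\]
For every $l$, the sheaf $G$ is microsupported in the product of $M$ with the closure of $\bigcup_{j\geq l}\bR_{\geq0}\xi_j$. So $\spc(G)\subset\{\xi,\eta\}$. The stalks of $G$ are zero on $\{\xi<0\}$ and are $\prod\bfk/\bigoplus\bfk\neq0$ on $\{\xi>0\}$. Hence $G$ is not locally constant, and $\xi\in\spc(G)\subset Y$.

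The half-space sheaves also show that $\cC$ determines $Z$. Finally, the modules over an idempotent algebra are closed under limits, colimits and translations. Conversely, by Lemma~\ref{lem:push}, $L_{M\times Z}$ is a monoidal localization onto a tensor ideal. It is therefore convolution with an idempotent algebra.
\end{proof}

\section{Cut-off for involutive families}\label{sec:cutoff}

\subsection{The gluing theorem}

\begin{Lemma}\label{lem:cut}
Let $h$ be a complete Hamiltonian with zero set $\Xi$. Let $\Lambda\supset0_X$ be a closed conic set preserved by its flow, and let $p\colon X\times\bR\to X$ be the projection.
\begin{enumerate}
\item We have $L_\Xi F\simeq p_!\widetilde F[1]$ and $R_\Xi F\simeq p_*\widetilde F$. Both functors preserve $\Sh_\Lambda(X)$.
\item If $F\in\Sh_{\Lambda\cup\Xi}(X)$, then $\fib(F\to L_\Xi F)\in\Sh_\Lambda(X)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
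(1) For $F\in\Sh_\Lambda(X)$, Theorem~\ref{thm:GKS} gives $\ms(\widetilde F)\subset\{(z;s,-h(z)):z\in\Lambda\}$. By (E3), $p_!\widetilde F$ and $p_*\widetilde F$ lie in $\Sh_{\Lambda\cap\Xi}(X)$. The case $\Lambda=T^*X$ shows that they always lie in $\Sh_\Xi(X)$. For $G\in\Sh_\Xi(X)$ we have $\widetilde G=p^*G=p^!G[-1]$. Therefore
\[
\Hom(F,G)=\Hom(\widetilde F,p^*G)=\Hom(p_!\widetilde F[1],G),\qquad \Hom(G,F)=\Hom(G,p_*\widetilde F).
\]
This proves (1). It also shows that $F\to L_\Xi F$ is the restriction to $s=0$ of the unit $\widetilde F\to p^!p_!\widetilde F$.

(2) Put $\Omega=T^*X\setminus\Lambda$, and let $C$ be a $(-\Omega)$-lens. We claim that $G_C=q_!(\widetilde F\otimes1_{C\times\bR})\in\Sh(\bR)$ is constant. Let $(s,\varsigma)\in\ms(G_C)$. The set $\Lambda\cup\Xi$ is invariant under the flow. So (E1) and (E2) give $(x_j,\xi_j)\in\Lambda\cup\Xi$ and $(y_j,\zeta_j)\in\ms(1_C)$ with
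\[
x_j,y_j\to x,\qquad \xi_j+\zeta_j\to0,\qquad -h(x_j,\xi_j)\to\varsigma.
\]
Suppose that $\varsigma\neq0$. Then, for large $j$, we have $(x_j,\xi_j)\in\Lambda$ and $|\xi_j|$ is bounded away from zero. A limit point of $(x_j,\xi_j/|\xi_j|)$ lies both in $\Lambda$ and in $-\dms(1_C)\subset\Omega$, which is impossible. This proves the claim.

By base change, $\Gamma_c(C,F)\to\Gamma_c(C,L_\Xi F)$ is the natural map $(G_C)_0\to\Gamma_c(\bR,G_C)[1]$. It is an equivalence because $G_C$ is constant. We conclude by Lemma~\ref{lem:lens}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}(1)]
Put $\Lambda_\varnothing=\bigcup_i\Lambda_i$. Write $\cC_J$, $L_J$, $R_J$ for $\Sh_{\Lambda_J}(X)$, $L_{\Lambda_J}$, $R_{\Lambda_J}$. We first establish two properties.
\begin{enumerate}
\item[(a)] $L_i$ preserves $\cC_j$ for all $i,j$. Consequently $L_J$ is the composite of the $L_i$, $i\in J$, in any order, and $L_JL_{J'}\simeq L_{J\cup J'}$.
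\item[(b)] For $F\in\cC_\varnothing$, the cube $J\mapsto L_JF$ is cartesian.
\end{enumerate}

Suppose that the family is involutive, and let $j<i$. By Lemma~\ref{lem:cut}(1), $L_i$ and $R_i$ preserve $\cC_j$. So $R_iR_j\simeq R_{\{i,j\}}$. Taking left adjoints gives $L_jL_i\simeq L_{\{i,j\}}$, and so $L_j$ preserves $\cC_i$. This proves (a). If $F\in\cC_i$, then by (a) all edges of its cube in direction $i$ are equivalences, and (b) holds. Applying Lemma~\ref{lem:cut}(2) for $i=r,r-1,\dots,2$ shows that every $F\in\cC_\varnothing$ is an iterated extension of objects of the $\cC_i$. This proves (b).

Now let $\Lambda_i=\bigcap_l\Lambda_i^l$ for a decreasing sequence of involutive families. Then $L_J\simeq\varinjlim_lL_{\Lambda_J^l}$, since this colimit lands in every $\Sh_{\Lambda^l_J}(X)$ and has the required universal property. For $F\in\cC_j$, the sheaf $L_{\Lambda_i^l}F$ is microsupported in $\Lambda_j^l$, so the colimit lies in $\cC_j$. Colimits of cartesian cubes are cartesian. Thus (a) and (b) hold for weakly involutive families.

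Consider $\cC_\varnothing\to\varprojlim_{J\neq\varnothing}\cC_J$, $F\mapsto(L_JF)_J$. Its right adjoint sends $(F_J)_J$ to $\varprojlim F_J$. The unit is an equivalence by (b). The counit is an equivalence because, by (a),
\[
L_{J'}\varprojlim_{J\neq\varnothing}F_J\simeq\varprojlim_{J\neq\varnothing}F_{J\cup J'}\simeq F_{J'}.
\]
In the last step, the cube $J\mapsto F_{J\cup J'}$ is constant in every direction belonging to $J'$, hence cartesian. This proves the assertion about left adjoints.

Passing to right adjoints in (a) and (b) gives $R_JR_{J'}\simeq R_{J\cup J'}$ and $\varinjlim_{J\neq\varnothing}R_J\simeq\mathrm{id}$ on $\cC_\varnothing$. The dual argument shows that $\cC_\varnothing$ is the limit of the $\cC_J$ along the right adjoints of the inclusions. That limit computes the colimit in $\PrSt$.
\end{proof}

\subsection{Comparison with Novikov toric schemes}

\begin{Coro}\label{cor:fans}
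Let $\Sigma$ be any nonempty finite set of closed cones that is closed under intersections, and let $Z$ be their union. Then $\varinjlim_{\sigma\in\Sigma}\Sh_{M\times\sigma}(M)\simeq\Sh_{M\times Z}(M)$ in $\PrSt$. If each $\sigma\in\Sigma$ lies in a proper closed convex cone, there are symmetric monoidal equivalences
\[
\Sh_{M\times Z}(M)\simeq\aQ_A(\fX_Z)\simeq\varprojlim_{\sigma\in\Sigma^{\mathrm{op}}}\aMod_A(O_\sigma,I_\sigma).
\]
Every closed cone $Z$ admits such a $\Sigma$. If $\Sigma$ is a fan, $A=M$ and $\bfk$ is discrete, the last category is $\aQ_{\mathbb T^{\mathrm{Nov}}}(X_\Sigma^{\mathrm{Nov}},\partial_\Sigma)$.
\end{Coro}

\begin{proof}
Every closed subset of $S$ is the zero set of a smooth function. Its homogeneous extension $h(\xi)$ is a complete Hamiltonian on $T^*M$, whose flow fixes $\xi$. So the sets $M\times\sigma$ form an involutive family.

The map $J\mapsto\bigcap_{\sigma\in J}\sigma$, from nonempty subsets of $\Sigma$ under reverse inclusion to $\Sigma$, is cofinal. Indeed, for $\tau\in\Sigma$ there is a largest $J$ whose intersection contains $\tau$. Hence the colimit and the limit in Theorem~\ref{D}(1) can be taken over $\Sigma$. Under Theorem~\ref{A}, the left adjoints become the monoidal restriction functors. Proposition~\ref{prop:affine} then gives the displayed limit.

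To obtain $\Sigma$ from $Z$, intersect $Z$ with the cones of any complete fan. For a fan, Proposition~\ref{prop:affine} identifies the limit with the Zariski descent description of $\aQ_{\mathbb T^{\mathrm{Nov}}}(X_\Sigma^{\mathrm{Nov}},\partial_\Sigma)$.
\end{proof}

\subsection{Tamarkin categories and Poisson brackets}\label{sec:converse}

Let $(x,\xi;t,\tau)$ be coordinates on $T^*(X\times\bR)$. For compact $K\subset T^*X$, put
\[
\widehat K=\{\tau=0\}\cup\{\tau>0,\ (x,\xi/\tau)\in K\},\qquad \sT_K=\Sh_{\widehat K}(X\times\bR)/\Sh_{\{\tau=0\}}(X\times\bR).
\]
Let $g\in C^\infty(T^*X)$ be equal to a constant $g_\infty$ outside a compact set. Define $\widehat g=\tau g(x,\xi/\tau)$ for $\tau>0$, and $\widehat g=g_\infty\tau$ for $\tau\leq0$. This is a complete Hamiltonian. Its flow preserves $\tau$, and on $\{\tau>0\}$ it covers the flow of $g$. If $g_\infty\neq0$, the zero set of $\widehat g$ is $\widehat{g^{-1}(0)}$.

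\begin{proof}[Proof of Theorem~\ref{D}(2)]
Suppose that the $f_i$ commute. Choose $\chi_i\in C^\infty(\bR)$ with zero set $E_i$. The Hamiltonians $\widehat{\chi_i\circ f_i}$ show that the $\widehat K_i$ form an involutive family. We apply Theorem~\ref{D}(1) and divide by $\Sh_{\{\tau=0\}}$. The quotient commutes with the colimit, because the index poset is weakly contractible.

Conversely, assume the gluing property. Taking the other $E_i$ empty, we may suppose that $r=2$. Let $K=f_2^{-1}(E_2)$, and put $\Lambda=\widehat K$. For $a\neq0$, put $\Xi_a=\widehat{f_1^{-1}(a)}$.

\emph{Step 1: $L_{\Xi_a}$ preserves $\Sh_\Lambda$.} Put $\cC=\Sh_{\Lambda\cap\Xi_a}$. Dividing the pushout square by its initial vertex gives
\[
\Sh_{\Lambda\cup\Xi_a}/\cC\simeq(\Sh_\Lambda/\cC)\times(\Sh_{\Xi_a}/\cC).
\]
For $F\in\Sh_\Lambda$, the sheaf $F'=\fib(F\to L_{\Lambda\cap\Xi_a}F)$ lies in $\Sh_\Lambda$ and is left orthogonal to $\cC$. So morphisms out of $F'$ can be computed in the quotient, and $F'$ is left orthogonal to $\Sh_{\Xi_a}$. Hence $L_{\Xi_a}F\simeq L_{\Lambda\cap\Xi_a}F\in\Sh_\Lambda$.

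\emph{Step 2: the quantized flow of $\widehat f_1$ preserves $\Sh_\Lambda$.} Let $F\in\Sh_\Lambda$, and let $\widetilde F$ be associated with $\widehat f_1$ by Theorem~\ref{thm:GKS}. Let $Q$ be the pullback of $\widetilde F$ by $(x,t,s,c)\mapsto(x,t+c,s)$. For an affine line $\ell$ in the $(s,c)$-plane, let $Q_\ell\in\Sh(X\times\bR)$ be the proper pushforward of $Q|_{X\times\bR\times\ell}$.

If $\ell=\{s=s_0\}$, then $Q_\ell$ is pulled back from $X$, so it lies in $\Sh_\Lambda$. Let $\ell=\{c=as+c_0\}$ with $a\neq0$. The restriction of $Q$ is the pullback of $\widetilde F$ by the diffeomorphism $(x,t,s)\mapsto(x,t+as+c_0,s)$. On its microsupport, the coordinate dual to $s$ equals $-\widehat f_1+a\tau=-\widehat{f_1-a}$. By Theorem~\ref{thm:GKS} and Lemma~\ref{lem:cut}(1), $Q_\ell[1]$ is $L_{\Xi_a}$ applied to a translate of $F$ in $t$. By Step 1, it lies in $\Sh_\Lambda$.

Let $\Omega$ be the complement of $\Lambda$, and let $C$ be a $(-\Omega)$-lens. Let $G\in\Sh(\bR^2)$ be the proper pushforward of $Q\otimes1_{C\times\bR^2}$. For every line $\ell$ on which $c$ is not constant, Lemma~\ref{lem:lens} gives $\Gamma_c(\ell,G)=\Gamma_c(C,Q_\ell)=0$. So $\zeta_!G=0$ for every linear form $\zeta\notin\bR\,dc$. Proposition~\ref{prop:half} gives $\ms(G)\subset\bR^2\times\bR\,dc$, and hence $G$ is constant in $s$ \cite[Proposition 5.4.5]{KS}. It vanishes on $\{s=0\}$, since all translates of $F$ in $t$ lie in $\Sh_\Lambda$. Thus $G=0$. Its stalk at $(s,0)$ is $\Gamma_c(C,\widetilde F|_s)$, so $\widetilde F|_s\in\Sh_\Lambda$ for all $s$.

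\emph{Step 3: the bracket vanishes.} Let $z\in T^*X$ satisfy $f_2(z)\neq0$, and take for $E_2$ a small closed interval centered at $f_2(z)$. A lift $\widehat z\in\{\tau>0\}$ of $z$ lies in the interior of $\Lambda$. Choose local coordinates $(y',y)$ on $X\times\bR$ in which $\widehat z=(0;dy)$. Let $\psi\geq0$ be a $C^1$-small bump function with small support and $\psi(0)>0$. Then $F=1_{\{0\leq y<\psi(y')\}}$ satisfies $\widehat z\in\ms(F)\subset\Lambda$.

By Step 2 and Theorem~\ref{thm:GKS}, the $f_1$-orbit of $z$ stays in $K$. Shrinking $E_2$, we see that $f_2$ is constant on this orbit. So $\{f_1,f_2\}$ vanishes on $\{f_2\neq0\}$, and hence on its closure. It vanishes outside the closure as well, since $f_2$ is locally zero there.
\end{proof}

\end{document}
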